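\documentclass[final,3p,times,11pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ab}{\bar{\alpha}}
\newcommand{\zb}{\bar{z}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Tord}{\Theta_{\rm ord}}
\newcommand{\Tsec}{\Theta_{\rm sec}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\eqRef}[1]{eq.~(\ref{#1})}

\begin{document}

\begin{frontmatter}

\title{A complete second-order parton shower at leading colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A final-state parton shower is constructed whose evolution kernel contains all soft and collinear terms of massless QCD through ${\cal O}(\alpha_s^2)$, at leading colour and for unpolarised parent partons. It includes the double-soft and triple-collinear limits in every flavour channel, together with the one-loop corrections, and it does not depend on the hard process. All branching probabilities are non-negative. The correction to the $2\to3$ kernel is the product of a function given in closed form and a probability that a veto generates exactly, so no numerical integration is needed. We prove that the second-order terms are absolutely integrable, with a bound that is uniform in the evolution scale, and we recover the two-loop cusp coefficient analytically.
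\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sect:int}

The accuracy of parton showers has improved quickly in recent years. Once the role of recoil was understood~\cite{Dasgupta18}, several showers reached next-to-leading logarithmic accuracy~\cite{Dasgupta20,Forshaw,Herren}, and next-to-next-to-leading logarithmic (NNLL) accuracy has since been demonstrated for event shapes~\cite{NNLL,Disorder}. A related goal is a shower whose fully differential evolution kernel is correct at second order in $\alpha_s$.

Li and Skands~\cite{LiSkands} proposed to build such a kernel from corrected $2\to3$ branchings and direct $2\to4$ ones. They implemented the latter for two-gluon emission, with $qg$ and $gg$ antenna functions whose triple-collinear limits were tested only numerically, and left quark pairs and the one-loop terms to later work. Together with ref.~\cite{Hartgring}, their approach has led to NNLO matching schemes for colour-singlet decays~\cite{CampbellNNLO,ElMenoufi}. These correct the first two branchings with process-specific matrix elements and evaluate part of the $2\to3$ correction numerically.

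Several process-independent ingredients are also available. Triple-collinear and double-soft terms have been included in weighted showers~\cite{Hoche17,Dulat}, and combined for quark-pair emission~\cite{Gellersen}. The PanScales showers treat double-soft emission differentially~\cite{DoubleSoft,Disorder} and hard-collinear corrections inclusively~\cite{NNLL}, but do not yet contain the triple-collinear matrix elements~\cite{DoubleReal}. A purely collinear algorithm exists for non-singlet fragmentation~\cite{NonSinglet}, and antenna functions with all the required limits are known for fixed-order subtraction~\cite{BraunWhite}. Nagy and Soper have given a general operator framework with exact colour and spin, and defer its application at second order~\cite{NagySoper}. We know of no shower that contains all second-order terms, even at leading colour.

In this letter we construct such a shower and establish three properties. First, starting from any resolved state, it reproduces every soft and collinear limit of QCD through ${\cal O}(\alpha_s^2)$, including the finite one-loop terms. Second, it generates events of unit weight from explicit trial functions, and the only integral it needs is given in closed form. Third, its second-order terms are bounded uniformly over the logarithmic phase space, so they hide no large logarithm of the evolution scale. We consider massless final-state partons at leading colour and average over the polarisations of the starting state. All results are analytical; we present no implementation and make no claim about all-order logarithmic accuracy.

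Section~\ref{sect:shower} defines the shower and derives its second-order expansion. Section~\ref{sect:explicit} computes the $2\to3$ correction and gives the algorithm. Section~\ref{sect:antenna} derives uniform estimates for the $2\to4$ antenna functions. Section~\ref{sect:results} uses them to prove the bound and then checks the soft-collinear limit. We conclude in Section~\ref{sect:conclu}.

\section{Shower Framework}
\label{sect:shower}

We take $N_c\to\infty$ at fixed $\nu=n_f/N_c$ and write $\ab=\alpha_sN_c/2\pi$ and $\zb=1-z$. A state $\Phi_n$ consists of colour-ordered chains. Quark lines are treated as distinct, and ``quark'' includes antiquarks. Parton $i$ has energy $E_i$ and direction $\vec n_i$ in the event frame. With $\theta_{ij}=|\vec n_i-\vec n_j|$, the invariants are $s_{ij}=E_iE_j\theta_{ij}^2$. We use the stereographic projection from a reference parton $j$ (see e.g.~\cite{Avsar}),
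\begin{equation}
 x_k=\frac{\vec n_k-\vec n_j}{\theta_{jk}^2}\,,\qquad
 \omega_k=E_k\theta_{jk}^2\,,\qquad
 |x_{kl}|\equiv|x_k-x_l|=\frac{\theta_{kl}}{\theta_{jk}\theta_{jl}}\,.
 \label{eq:stereo}
\end{equation}
The points $x_k$ lie in a plane, $s_{kl}=\omega_k\omega_l|x_{kl}|^2$, and $E\,dE\,d\Omega=\omega\,d\omega\,d^2x$.

In a branching, an emitter $i$ of energy $E$ keeps its direction and passes the energy $zE$ to a new parton $k$. No other parton changes. This is modelled on winner-take-all recombination~\cite{WTA}. The total momentum is restored at the end of the shower by one boost and one rescaling of all momenta, as in global recoil schemes~\cite{Dasgupta20,Forshaw}. That step preserves ratios of invariants and tends to the identity for soft or collinear branchings.

Gluon emission involves a colour neighbour $j$ of $i$, the spectator. We set $u=\theta_{ik}/\theta_{jk}$, require $u<1$, and let $\phi$ be the polar angle of $x_k-x_i$. For $g\to q\bar q$, the parton $k$ is the softer of the two quarks, $u=\theta_{ik}/2$, and $\phi$ is the azimuth around $\vec n_i$. The evolution scale is
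\begin{equation}
 Q=zE\,\theta_{ij}u\quad\mbox{(emission)}\,,\qquad Q=E\,\theta_{ik}\quad\mbox{(splitting)}\,.
\end{equation}
For emissions the triangle inequality gives
\begin{equation}
 \theta_{jk}\ge\tfrac12\theta_{ij}\,,\qquad
 \tfrac12\min(\theta_{ik},\theta_{ij})\le\theta_{ij}u\le\min(2\theta_{ik},\theta_{ij})\,.
 \label{eq:triangle}
\end{equation}
The first-order branching probability is
\begin{equation}
 a_3\,d\Phi=\ab\,p(z)\,dz\,\frac{du^2}{u^2}\,\frac{d\phi}{2\pi}\,,\qquad
 d\Phi=\zb\,\frac{d^3p_k}{(2\pi)^32E_k}\,,
 \label{eq:LO}
\end{equation}
where, for $q\to qg$, $g\to gg$ and $g\to q\bar q$ respectively,
\begin{equation}
 p_q=\frac{1+\zb^2}{2z}\quad(z<1)\,,\qquad
 p_g=\frac{(1-z\zb)^2}{z\zb}\quad(z<\tfrac12)\,,\qquad
 p_s=\frac{\nu}{2}(z^2+\zb^2)\quad(z<\tfrac12)\,.
\end{equation}
Both choices of the softer quark are summed over. Equivalently, $a_3=16\pi^2\ab\,p(z)/s_{ik}$, times $\theta_{ij}^2/\theta_{jk}^2$ for emissions. This is the Altarelli--Parisi factor in the collinear limit and the eikonal factor in the soft one, and $d\Phi$ is the exact phase-space factor in both. We call the inverse of a branching a clustering. Thus a gluon can be merged into the nearer of its two colour neighbours if that neighbour is a quark or a more energetic gluon, and a quark pair can be merged into a gluon.

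Now consider two successive branchings. The first, at scale $Q_1$, has emitter $a$, new parton $1$ and spectator $b$. For a splitting, $b$ is a fixed choice of colour neighbour of the gluon. The second has kernel $a_3'\,d\Phi'$, scale $Q_2$ and new parton $2$. We write $\Tord=\Theta(Q_1-Q_2)$, and call a spectator \emph{external} if it is not one of $a,1,2,b$. The second branching is \emph{correlated} with the first in two cases:
\begin{itemize}
\item[(I)] its emitter is $a$ or $1$, with $\theta_{a2}<\theta_{ab}/2$ if it has an external spectator;
\item[(II)] it is an emission from $b$ whose spectator is the gluon $1$.
\end{itemize}
For these we define a correction factor like that of ref.~\cite{LiSkands},
\begin{equation}
 R=\frac{a_4}{\tilde a_3\,\tilde a_3'}\,.
 \label{eq:R}
\end{equation}
Here $a_4\ge0$ is the colour-ordered, spin-averaged triple-collinear factor~\cite{CampbellGlover,CataniGrazzini} for the partons $a,1,2$, including couplings. It is evaluated with the exact invariants and the momentum fractions $s_{ib}/(s_{ab}+s_{1b}+s_{2b})$. Likewise $\tilde a_3=16\pi^2\ab\,p(z_b)/s_{a1}$, with $z_b=s_{1b}/(s_{ab}+s_{1b})$, is evaluated on the intermediate state. In case (I), $\tilde a_3'$ is $a_3'$ with any external spectator replaced by $b$. In case (II) it is the eikonal factor $16\pi^2\ab\,s_{1b}/(s_{12}s_{2b})$.

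With these momentum fractions, $a_4$ also contains the double-soft limit at any angle. Indeed, the double-soft factor for two partons between $a$ and $b$ depends on $p_b$ only through ratios of the $s_{ib}$. Its collinear limit, which is the double-soft limit of the triple-collinear factor, is therefore the same function with momentum fractions in place of those ratios.

We select one history for each final state by a sector condition~\cite{Sector,CampbellNNLO}. Let $\Tsec=1$ if $Q_2$ is below the scale of every other clustering of the final state that merges two of $a,1,2$ or removes the gluon $1$, and let $\Tsec=0$ otherwise. In these competing clusterings, external spectators are again replaced by $b$. We define
\begin{equation}
 W=\begin{cases}\Tsec\,R&\mbox{if correlated},\\ \Tord&\mbox{otherwise},\end{cases}
 \qquad\quad
 \Wb=\frac14\sum_{r=0}^{3}W\Big(\phi'+\frac{r\pi}{2}\Big)\,,
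\end{equation}
where $\phi'$ belongs to the second branching. As in ref.~\cite{CampbellNNLO}, the average removes collinear spin correlations. The ratio $W/\Wb\le4$, taken to be zero if $\Wb=0$, restores them.

The second-order shower has two competing kernels,
\begin{align}
 dP_{2\to3}&=m\,a_3\,d\Phi\;\big[1+\tanh(\ab K)\big]\,
   \exp\Big[-\int a_3'\,d\Phi'\,(\Tord-\Wb)_+\Big]\,,\label{eq:P23}\\
 dP_{2\to4}&=m\,a_3\,d\Phi\;a_3'\,d\Phi'\;\frac{W}{\Wb}\,
   \frac{\tanh\big[\ab\,(\Wb-\Tord)_+\big]}{\ab}\,,\label{eq:P24}
\end{align}
where $(x)_+=\max(x,0)$. Both are ordered in $Q_1$ and use the $\overline{\rm MS}$ coupling at that scale, and all scales lie above a cutoff $Q_c$. The Sudakov factor is $\Delta=\Delta_{2\to3}\Delta_{2\to4}$. If the preceding step of the shower was a $2\to3$ branching, then
\begin{equation}
 m=\frac{W}{\Wb}\,\min(\Wb,1)\,,
 \label{eq:m}
\end{equation}
with that branching in the role of the first and $a_3\,d\Phi$ in the role of the second. Otherwise $m=1$. Finally,
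\begin{equation}
 K=V+U(\Phi_{n+1};Q_1)-U(\Phi_n;Q_1)\,.
 \label{eq:K}
\end{equation}
Here $\ab V$ is the one-loop correction to the soft or collinear factor, relative to its tree value, and $\ab\,U(\Phi;Q)$ is the integral in $4-2\epsilon$ dimensions of all first-order branchings of $\Phi$ below $Q$. We compute $K$ in Section~\ref{sect:explicit}.

In contrast to ref.~\cite{LiSkands}, direct branchings are not confined to the unordered region. They supply the excess wherever the iterated kernel is too small. This division into a capped acceptance and a positive remainder follows refs.~\cite{NasonSalam,Disorder}, and a hyperbolic tangent was used to bound a correction in ref.~\cite{DoubleSoft}.

We now derive the accuracy of the shower. Start it from a resolved state $\Phi_n$ with $m=1$, and let $dP_k$ be the probability of reaching the cutoff with $k$ additional partons. Let $d\sigma_{n+k}$ be the exclusive QCD cross section defined by carrying out the clusterings below $Q_c$. We claim that
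\begin{equation}
 \frac{dP_k}{P_0}=\frac{d\sigma_{n+k}}{d\sigma_n}+{\cal O}(\ab^3)\,,\qquad k=1,2\,,
 \label{eq:accuracy}
\end{equation}
at leading power in every soft or collinear limit of the additional partons, up to terms that vanish with $Q_c$. Unitarity then fixes $P_0$ to the same order.

For $k=1$ the ratio is $dP_{2\to3}\,\Delta_{n+1}(Q_1,Q_c)/\Delta_n(Q_1,Q_c)$, where the subscripts give the multiplicity of the radiating state. The factor $W/\Wb$ averages out of $\Delta_{n+1}$, and $(1-\Wb)_++\min(\Wb,1)=1$. Hence
\begin{align}
 \frac{dP_1}{P_0}&=a_3\,d\Phi\,\Big[1+\ab K-\int_{Q_c}^{Q_1}\!a_3'\,d\Phi'+\int_{Q_c}^{Q_1}\!a_3\,d\Phi\Big]\nonumber\\
 &=a_3\,d\Phi\,\Big[1+\ab\big(V+U(\Phi_{n+1};Q_c)-U(\Phi_n;Q_c)\big)\Big]\,.
\end{align}
This is the QCD ratio. The process-dependent loop correction cancels between $d\sigma_{n+1}$ and $d\sigma_n$, leaving $V$, and $U(\Phi;Q_c)$ is the unresolved real correction to each.

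For $k=2$ we use $\Tord\min(\Wb,1)+(\Wb-\Tord)_+=\Wb$. Iterated and direct branchings then add up to
\begin{equation}
 \frac{dP_2}{P_0}=\sum_{\rm histories}a_3\,a_3'\,W\,d\Phi\,d\Phi'\,.
\end{equation}
In a triple-collinear limit every history is correlated and $a_3a_3'/(\tilde a_3\tilde a_3')\to1$, so each contributes $a_4\Tsec$. Histories correspond one to one to clusterings within the triple. At least one exists: either the triple contains a quark pair, or its softest gluon can be clustered. Exactly one history therefore has $\Tsec=1$, and the sum is $a_4$.

The same argument covers two adjacent soft gluons, of which the softer can always be clustered, and a soft quark pair, whose merging has the smallest scale. The remaining limits are two non-adjacent soft gluons, a soft gluon with a collinear pair, and two collinear pairs. In each of these, QCD gives a product of first-order factors, and there are two histories that differ in the order of the branchings. Neither branching changes the scale of the other in the limit, and $R\to1$ for correlated histories because $a_4$ factorises in the same way. Thus $W\to\Tord$, and the two ordering conditions sum to one. This proves \eqRef{eq:accuracy}.

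\section{Explicit Construction of the Second-Order Shower}
\label{sect:explicit}

We first evaluate $U(\Phi;Q)$ with renormalisation scale $Q$. We omit the usual factor $e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$, which is common to the real and virtual terms. In $4-2\epsilon$ dimensions, \eqRef{eq:LO} is multiplied by $(Q/k_\perp)^{2\epsilon}$. For emissions,
\begin{equation}
 k_\perp=z\zb E\,\theta_{ij}u\,\frac{\theta_{jk}^2}{\theta_{ij}^2}\,,\qquad
 \frac{\theta_{ij}^2}{\theta_{jk}^2}=1+u^2-2u\sqrt{1-\theta_{ij}^2/4}\,\cos\phi\,.
\end{equation}
This $k_\perp$ is the transverse momentum in both the soft and the collinear limit. The second relation follows from $|x_k|=1/\theta_{jk}$, since the plane of \eqRef{eq:stereo} lies at distance $1/2$ from the origin. The splitting functions become $p_q-\epsilon z/2$, $p_g$ and $\frac{\nu}{2}[1-2z\zb/(1-\epsilon)]$.

Without a restriction on the scale, the integral for one dipole end factorises into
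\begin{align}
 \int_0^{z_{\max}}\!dz\,p(z,\epsilon)\,(z\zb)^{-2\epsilon}&=-\frac{1}{2\epsilon}-\gamma-\epsilon\,c+{\cal O}(\epsilon^2)\,,\\
 \int_0^1\frac{du^2}{u^{2+2\epsilon}}\,\big\langle(\theta_{ij}/\theta_{jk})^{4\epsilon}\big\rangle_\phi&=-\frac1\epsilon+2\epsilon\,F(\theta_{ij})+{\cal O}(\epsilon^2)\,,
\end{align}
with $\gamma_q=\frac34$, $c_q=\frac{13}{4}-\frac{\pi^2}{3}$, $\gamma_g=\frac{11}{12}$ and $c_g=\frac{67}{18}-\frac{\pi^2}{3}$. To find $F$, put $\tau=\theta^2/4$, $v=u^2$ and $G=\sqrt{(1-v)^2+4\tau v}$. The azimuthal average gives $F=\int_0^1\frac{dv}{v}\ln\frac{1+v+G}{2}$. This vanishes at $\tau=0$, and
\begin{equation}
 \frac{dF}{d\tau}=\int_0^1\frac{2\,dv}{G(1+v+G)}=-\frac{\ln\tau}{2(1-\tau)}\,,
 \qquad\mbox{so}\qquad
 F(\theta)=\frac{\pi^2}{12}-\frac12\Li\Big(1-\frac{\theta^2}{4}\Big)\,.
\end{equation}
The region above $Q$ is finite. With $\xi=Q/(E_i\theta_{ij})$, it contributes $2\int_\xi^{z_{\max}}dz\,p(z)\ln(z/\xi)$ if $\xi<z_{\max}$, and nothing otherwise. We subtract it and add the splittings, for which the scale restricts only the angle. The result is
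\begin{equation}
 U=\sum_{\rm ends}\Big[\frac{1}{2\epsilon^2}+\frac{\gamma_i+\ln\xi}{\epsilon}\Big]-\sum_{\rm gluons}\frac{\nu}{3\epsilon}+U^{\rm fin}\,,
 \label{eq:Upoles}
\end{equation}
\begin{equation}
 U^{\rm fin}=\sum_{\rm ends}\big[f_i(\xi)-F(\theta_{ij})\big]
 -\nu\sum_{\rm gluons}\Big[\frac{23}{18}+\frac23\ln\max\Big(1,\frac{Q}{2E_i}\Big)\Big]\,.
 \label{eq:Ufin}
\end{equation}
Here $f_i=\ln^2\xi+2\gamma_i\ln\xi+c_i$ for $\xi\ge z_{\max}$, while for smaller $\xi$
\begin{align}
 f_q&=\frac32-\frac{\pi^2}{3}+2\xi-\frac{\xi^2}{4}\,,\\
 f_g&=\frac{131}{72}-\frac{\pi^2}{6}-\frac{11}{6}\ln2-2\Li(\xi)+4\xi-\frac{\xi^2}{2}+\frac{2\xi^3}{9}\,.
\end{align}

The one-loop collinear and soft factors are known~\cite{Bern,CataniSoft}. We use the form in eqs.~(3.4)--(3.20) of ref.~\cite{Somogyi}. At leading colour they read
\begin{equation}
 V=\Big(\frac{Q_1^2}{s_{a1}}\Big)^{\epsilon}\cos(\pi\epsilon)\;r-\frac{\beta}{\epsilon}\,,\qquad \beta=\frac{11}{6}-\frac{\nu}{3}\,,
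\end{equation}
where, up to ${\cal O}(\epsilon)$,
\begin{align}
 r_q&=-\frac{1}{\epsilon^2}+\frac{\ln y}{\epsilon}+\Li\Big(-\frac{\zb}{y}\Big)+\frac{z}{2(1+\zb^2)}\,,\nonumber\\
 r_g&=-\frac{1}{\epsilon^2}+\frac{\ln(y\zb)}{\epsilon}-\frac12\ln^2\frac{y}{\zb}-\frac{\pi^2}{6}+\frac{1-\nu}{6\,p_g(z)}\,,\\
 r_s&=\frac1\epsilon\Big[\ln(z\zb)+\frac{13}{6}-\frac{2\nu}{3}\Big]-\frac12\ln^2\frac{z}{\zb}-\frac{\pi^2}{6}+\frac{40-10\nu}{9}\,.\nonumber
\end{align}
The collinear limit has $y=z$, and the soft limit has $y=s_{1b}/s_{ab}$ with $z\to0$. We cover both by choosing
\begin{equation}
 y=z/\kappa^2\,,\qquad\kappa=\theta_{ab}/\theta_{1b}\,.
\end{equation}

For a gluon emission, \eqRef{eq:Upoles} shows that the poles of $U(\Phi_{n+1})-U(\Phi_n)$ are $1/\epsilon^2+[\beta-\ln(y\,s_{a1}/Q_1^2)]/\epsilon$, with a further $-\ln\zb/\epsilon$ if the emitter is a gluon. They cancel the poles of $V$ identically. For a splitting, whose only singular limit is the collinear one, the poles in that limit are $[3/2-\beta-\ln(z\zb)]/\epsilon$, and they cancel as well. We may therefore define $K$ everywhere by the finite parts,
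\begin{equation}
 K=V^{\rm fin}+U^{\rm fin}(\Phi_{n+1};Q_1)-U^{\rm fin}(\Phi_n;Q_1)\,.
 \label{eq:Kfin}
\end{equation}
Since $s_{a1}/Q_1^2$ equals $\zb/(z\kappa^2)$ for emissions and $z\zb$ for splittings,
\begin{align}
 V_q^{\rm fin}&=\frac{\pi^2}{2}-\frac12\ln^2\frac{\zb}{\kappa^4}+\frac12\ln^2y+\Li\Big(-\frac{\zb}{y}\Big)+\frac{z}{2(1+\zb^2)}\,,\nonumber\\
 V_g^{\rm fin}&=\frac{\pi^2}{3}-2\ln^2\frac{\zb}{\kappa^2}+2\ln y\,\ln\zb+\frac{1-\nu}{6\,p_g(z)}\,,\label{eq:Vfin}\\
 V_s^{\rm fin}&=\frac{40-10\nu}{9}-\frac{\pi^2}{6}-\frac12\ln^2\frac{z}{\zb}-\ln(z\zb)\Big[\ln(z\zb)+\frac{13}{6}-\frac{2\nu}{3}\Big]\,.\nonumber
\end{align}
Only the dipoles and gluons changed by the branching contribute to \eqRef{eq:Kfin}.

The shower can now be generated with the veto algorithm. Trial $2\to3$ branchings are drawn from $8a_3$ and pass a first test with probability $m[1+\tanh(\ab K)]/8$. For each one that passes, we hold the new state fixed and draw auxiliary branchings from $a_3'$ between $Q_1$ and $Q_c$. Each auxiliary branching rejects the trial with probability $(1-\Wb)_+$. They form a Poisson process, so the survival probability is exactly the exponential in \eqRef{eq:P23}. This is the trial-shower method of ref.~\cite{Lonnblad}; a related stochastic treatment of NLO integrals is used in ref.~\cite{ESME}.

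Trial $2\to4$ branchings are drawn from $16\,a_3a_3'/\ab$, which bounds \eqRef{eq:P24} because $m\le4$ and $W/\Wb\le4$. All trial integrals become elementary with the further overestimates $p_{q,g}\le2/z$ and $p_s\le\nu/2$, on the enlarged ranges $Q_c<Q<2E_{\rm tot}$ and, for emissions, $z>Q/(2E_{\rm tot})$. Every acceptance probability lies in $[0,1]$ for any state and any coupling, so all events have unit weight.

\section{Antenna Functions}
\label{sect:antenna}

The limits used in Section~\ref{sect:shower} were taken one at a time. To bound the second-order terms we need estimates for $a_4$ that hold uniformly when several ratios are small at once. We write $A\lesssim B$ if $A/B$ is bounded by a constant, and $A\asymp B$ if also $B\lesssim A$.

We use \eqRef{eq:stereo} with $b$ as the reference, and set $\omega=\omega_a+\omega_1+\omega_2$ and $z_i=\omega_i/\omega$. The triple-collinear factor is the square of the tree graphs for a transverse parent in the light-cone gauge along $p_b$~\cite{CataniGrazzini}:
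\begin{equation}
 a_4=(16\pi^2\ab)^2\,\frac{\omega^2}{(\omega_a\omega_1\omega_2)^2}\,\langle|J|^2\rangle\,.
 \label{eq:a4}
\end{equation}
The brackets sum over final helicities and average over that of the parent. We need the following standard properties of the colour-ordered light-cone rules~\cite{Lepage,Thorn}.

A cubic vertex is proportional to $v(z)\cdot(x_{\rm left}-x_{\rm right})$, where an internal line sits at the $\omega$-weighted centroid of its daughters. Up to signs and polarisation vectors, the helicity components of $v$ are $1,z^2,\zb^2$ for $g\to gg$. They are $\zb^{1/2},\zb^{3/2}$ for $q\to qg$, and $\sqrt{\nu z\zb}\,z,\sqrt{\nu z\zb}\,\zb$ for $g\to q\bar q$. We normalise them so that
\begin{equation}
 \langle|v\cdot x|^2\rangle=\hat p(z)\,|x|^2\,,\qquad \hat p(z)=z\zb\,p(z)\,.
\end{equation}
Thus $v$ is bounded, and a soft quark of fraction $z$ gives $v={\cal O}(\sqrt z)$. A soft gluon on either side gives its polarisation vector $\varepsilon^*$, up to ${\cal O}(z)$, and leaves the other helicity unchanged.

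The four-gluon vertex and the instantaneous exchanges combine into a contact term $C$. For partons in the order $(l,m,r)$ it obeys $|C|\lesssim1/(z_l+z_m)+1/(z_m+z_r)$. This bound carries a further factor $\sqrt{z_q}$ for a quark that continues the parent line, and $\sqrt{z_qz_{\bar q}}/(z_q+z_{\bar q})$ for a produced pair.

Call a pair $(i,j)$ \emph{singular} if it can come from a cubic vertex, and let $k$ be the third parton. Let $X$ be the separation between $k$ and the centroid of the pair. Then
\begin{equation}
 \Sigma\equiv\frac{s_{a12}}{\omega^2}=z_k(z_i+z_j)\big(|X|^2+\lambda_{ij}|x_{ij}|^2\big)\,,\qquad
 \lambda_{ij}=\frac{z_iz_j}{(z_i+z_j)^2z_k}\,.
\end{equation}
With all separations taken from left to right, the rules give
\begin{equation}
 J=\sum_{\rm singular}J_{ij}+\frac{z_az_1z_2\,C}{\Sigma}\,,\qquad
 J_{ij}=\frac{v\cdot x_{ij}}{|x_{ij}|^2}\;\frac{v'\cdot X}{|X|^2+\lambda_{ij}|x_{ij}|^2}\,.
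 \label{eq:J}
\end{equation}
Let $\ell$ and $L$ be the shortest and longest sides of the triangle $x_a,x_1,x_2$, and let $\delta=\ell/L$. The following estimates hold for all momentum fractions and positions.
\begin{itemize}
\item[(A)] $|J|\lesssim1/(\ell L)$.
\item[(B)] If $(i,j)$ is the closest pair, then $|J-J_0|\lesssim\delta^{1/3}/(\ell L)$. Here $J_0=(v\cdot x_{ij})(v'\cdot x_{jk})/(|x_{ij}|^2|x_{jk}|^2)$ if the pair is singular, and $J_0=0$ otherwise.
\item[(C)] Let $z_k\le\eta\min(z_i,z_j)$ with $\eta\le1$. If $k$ is a gluon, $J$ equals the eikonal current times the two-parton amplitude, up to ${\cal O}(\eta/\delta^2)/(\ell L)$. If $k$ is a quark, $|J|\lesssim\sqrt\eta/(\ell L)$.
\item[(D)] If two fractions are below $\eta$ and the third parton differs in flavour from the parent, then $|J|\lesssim\sqrt\eta/(\ell L)$.
\end{itemize}

For (A), we have $\Sigma\ge z_k(z_i+z_j)\min(|x_{ik}|,|x_{jk}|)^2$. Hence $|J_{ij}|$ is bounded by the inverse product of two sides of the triangle, and any such product is at least $\ell L/2$. For the contact term take $(i,j)$ to be the closest pair. Then $\Sigma\gtrsim z_k(z_i+z_j)L^2$ and $|C|\lesssim1/\min(z_i,z_j)$, so this term is $\lesssim1/L^2$. It is therefore also negligible in (B).

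For (B) we may assume that $\delta$ is small. Suppose first that $\lambda_{ij}\le\delta^{-4/3}$. Then $J_{ij}$, if present, differs from $J_0$ by ${\cal O}(\delta^{2/3})/(\ell L)$. Consider $J_{jk}$. If $z_k\ge z_j$, its $|X|$ is $\gtrsim L$, so $|J_{jk}|\lesssim1/L^2$. Otherwise $\lambda_{jk}\ge z_k/(4z_iz_j)\ge\delta^{4/3}/4$, so
\begin{equation}
 |J_{jk}|\lesssim\frac{1}{\sqrt{\lambda_{jk}}\,L^2}\lesssim\frac{\delta^{1/3}}{\ell L}\,.
\end{equation}
The same holds for $J_{ik}$.

Suppose instead that $\lambda_{ij}>\delta^{-4/3}$, so that $z_k\lesssim\delta^{4/3}\min(z_i,z_j)$. If $k$ is a quark, its vertex suppresses each cubic graph, and $J_0$, by $\delta^{2/3}$. If $k$ is a gluon, the graphs must be added. In $J_{jk}$, the vector $X$ equals the separation of $i$ and $j$ up to ${\cal O}(\delta^{1/3}\ell)$, and $\lambda_{jk}\lambda_{ij}=1+{\cal O}(\delta^{4/3})$. Put $\chi=\lambda_{ij}\ell^2/L^2$. If $k$ is at an end of the triple, next to $j$, then to the required accuracy
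\begin{equation}
 J_{ij}+J_{jk}=\frac{1}{1+\chi}\,J_0+\frac{\chi}{1+\chi}\,J_0=J_0\,.
\end{equation}
If $k$ is in the middle, $J_{ik}$ and $J_{jk}$ both carry the factor $\chi/(1+\chi)$. Their soft vertices, $\varepsilon^*\!\cdot(x_i-x_k)$ and $\varepsilon^*\!\cdot(x_k-x_j)$, cancel up to relative order $\delta$. This proves (B).

For a gluon in (C), we may assume $\eta\ll\delta^2$ by (A). We have $\lambda_{ij}\ge1/(3\eta)$, so $|J_{ij}|\lesssim\eta L/\ell^3$. Since $\Sigma\ge z_iz_j\ell^2$, the contact term is $\lesssim\eta/\ell^2$. In $J_{jk}$ we have $\lambda_{jk}\le3\eta$, and the centroid of the pair lies within $\eta L$ of $x_j$. This graph therefore reduces to $\pm\varepsilon^*\!\cdot x_{jk}/|x_{jk}|^2$ times the two-parton amplitude, with the stated error, and similarly for $J_{ik}$. For a quark in (C), every term in \eqRef{eq:J} contains a soft-quark factor $\lesssim\sqrt\eta$. The same is true in (D), because the energetic line can change flavour only by emitting a soft quark.

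\section{Analytical Results}
\label{sect:results}

We can now bound the second-order terms. Fix $\Phi_n$ and take $Q_1$ small compared with its scales. From here on, constants may depend on $\Phi_n$ and $\nu$, but not on $Q_1$ or $Q_c$. Let $\zeta=\min(z,\zb)$ refer to the first branching. A \emph{cell} $B$ is a region of one branching channel, on one side of $z=1/2$, in which $\zeta$ and $\theta_{a1}$ each vary by a factor of two. We show that, for every cell,
\begin{equation}
 \int_Ba_3\,d\Phi\,\Big[\ab\,|K|+\int a_3'\,d\Phi'\,\big|\Wb-\Tord\big|\Big]\;\lesssim\;\ab^2\times
 \begin{cases}1&\mbox{softer parton a gluon},\\ \zeta^{1/64}&\mbox{softer parton a quark}.\end{cases}
 \label{eq:bound}
\end{equation}
The inner integral needs no cutoff, and we have not optimised the exponent.

Summing over the cells above a scale $Q$ shows that the second-order part of $\ln\Delta$ is at most of order $\ab^2\ln^2(E/Q)$, even with absolute values in the integrands. It thus carries no more logarithms than the first-order part. This property depends on the recoil scheme. With conventional dipole-local recoil and $p_\perp$ ordering, the iterated kernel differs from the matrix element over a rapidity interval that grows like $\ln(E/Q)$~\cite{Dasgupta18}.

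Consider first $K$. For an emission we have $\theta_{ab}/2\le\kappa\le2$. The new dipole ends have $\xi\le2$, except for a quark emitter, which has $\xi\le2/\zb$. In \eqRef{eq:Vfin}, the combination $\frac12\ln^2y+\Li(-\zb/y)$ is bounded. Hence $|K|\lesssim1+\ln^2\zb$. For a splitting, $|K|\lesssim1+\ln^2z$. The logarithms are large only for a soft quark, whose cell has probability $\lesssim\ab\zeta$, so this term obeys \eqRef{eq:bound}.

For the other term only correlated branchings matter. The partons $a$ and $1$ stay at angles $\gtrsim1$ from $b$, so for them $\omega_i\asymp E_i$ and planar distances are comparable to angles. The same holds for $2$ unless it is close to $b$, in which case $L\asymp1/\theta_{2b}$. In either case $\theta_{2b}\gtrsim\delta$. With $E$ the energy of the first emitter and $E_a,E_1,E_2$ the final energies, define
\begin{equation}
 dS=\frac{a_3a_3'}{\ab^2}\,d\Phi\,d\Phi'\,,\qquad
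 d\mu=\frac{E\,dE_1\,dE_2}{E_aE_1E_2}\,\frac{d^2x_1\,d^2x_2}{(\ell L)^2}\,.
\end{equation}
The ratios $a_3/\tilde a_3$ and $a_3'/\tilde a_3'$ are bounded, the latter in case (II) after including the factor $\zb'$ from $d\Phi'$. Equations~(\ref{eq:LO}), (\ref{eq:R}) and (\ref{eq:a4}) then give
\begin{equation}
 R\,dS\lesssim(\ell L)^2\langle|J|^2\rangle\,d\mu\lesssim d\mu\,,\qquad
 dS\lesssim\frac{\hat p(z)\,\hat p(z')\,(\ell L)^2}{|x_{a1}|^2|x_{e2}|^2}\,d\mu\lesssim d\mu\,.
 \label{eq:envelope}
\end{equation}
Here $e$ is the second emitter; in case (II), read $e=1$ and omit $\hat p(z')$. The bound on $dS$ has a further factor $\theta_{2b}^2$ if the second branching is a splitting. It has a further factor $|x_{a1}|^2/|x_{j2}|^2$ if $2$ is emitted between $a$ and $1$ with spectator $j$.

Let $\rho$ be the ratio of the smallest to the second smallest of $E_a,E_1,E_2$. We divide the integration region into subcells in which $\rho$ and $\delta$ also vary by factors of two. The energy $\zeta E$ is comparable to one of the two smallest energies, and $\theta_{a1}$ is comparable to $\ell$ or $L$. Each subcell therefore has $\mu\lesssim1$.

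We need the azimuthal average only where $2$ is much closer to its emitter than $a$ is to $1$. This region can be defined by a cut on $u'$, which is invariant under the rotations, and in it the four rotated points have the same $\rho$ and comparable $\delta$. On its complement we use $\int|\Wb-\Tord|\,dS\le\int|W-\Tord|\,dS$. Let $I_{\rho\delta}$ be the resulting integral over a subcell. We estimate it in two ways.

\emph{Small $\delta$.} We show that $I_{\rho\delta}\lesssim\delta^{1/3}$ for every $\rho$. Let $(i,j)$ be the closest pair and $k$ the third parton. Sets of $\mu$-measure ${\cal O}(\delta)$ may be discarded by \eqRef{eq:envelope}. We discard first the set on which the gluon $1$ has $1-u\lesssim\delta$, so that an ${\cal O}(\delta)$ change of the angles cannot alter which of its neighbours is the nearer.

One configuration recurs below: $i$ is a gluon adjacent to the quark $j$, and $k$ is the partner of $j$. Merging $i$ has a scale $\lesssim E\theta_{ij}$, while merging the quarks has a scale $\ge E_k\theta_{jk}$. The sector condition can select the latter only if $E_k\lesssim E\theta_{ij}/\theta_{jk}$. This inequality is automatic if $i$ cannot be merged into $j$, since then $\theta_{ij}\gtrsim1$. As $\delta\asymp\theta_{ij}\theta_{kb}/\theta_{jk}$, it implies $z_k\lesssim\delta$. The soft-quark vertex in $J_0$ and estimate (B) then give
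\begin{equation}
 R\,dS\lesssim\delta^{2/3}\,d\mu\,.
 \label{eq:softq}
\end{equation}
There are three cases.

(1) The pair consists of $2$ and its emitter. The azimuthal average of $\langle|J_0|^2\rangle$ is the product of the two spin-averaged factors. By (B), we may thus replace the average of $R$ by one, with an error $\lesssim\delta^{1/3}d\mu$. It remains to compare $\Tsec$ with $\Tord$, and any competing clustering must involve $k$.

If $k$ is the gluon $a$, then $E_k\ge E/2$ and both functions equal one. If $k$ is a quark, both equal one except in the configuration of \eqRef{eq:softq}, where also $dS\lesssim\delta\,d\mu$. If $k$ is the gluon $1$, its removal has the scale $Q_1[1+{\cal O}(\delta)]$. The removal is allowed unless its neighbour is a softer gluon, and then $Q_2\lesssim\delta Q_1$, so both functions equal one. The two functions therefore differ only for $|\ln(Q_2/Q_1)|\lesssim\delta$. This set has measure ${\cal O}(\delta)$, because $Q_2\propto u'$ and $\mu$ has a bounded density in $\ln u'$.

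(2) The pair is $(a,1)$, and $2$ is a gluon that is not between them. This includes case (II) for that pair. Write $Q_1\asymp E_*\theta_{a1}$, with $E_*=zE$ for an emission and $E_*=E$ for a splitting. The only competing clustering merges the pair, at a scale $\lesssim Q_1$. Both $\Tsec$ and $\Tord$ thus vanish unless $Q_2\lesssim Q_1$. Since $Q_2\asymp\omega_2L$, this means $\omega_2\lesssim\delta E_*$. The competing scale is then $Q_1[1+{\cal O}(\delta)]$, and the two functions again differ on a set of measure ${\cal O}(\delta)$.

In this region $J_0$ is the eikonal current times the two-parton amplitude, up to ${\cal O}(\delta)/(\ell L)$. In case (II), its square is the denominator of $R$ in the normalisation of \eqRef{eq:a4}, up to relative order $\delta$. In case (I), the argument of the polynomial $\hat p(z_b)$ is shifted by ${\cal O}(\delta)$, and the denominator has an additional factor $\hat p(z')=1+{\cal O}(z')$. For a gluon emitter, $z'\lesssim\delta$. For a quark emitter of energy $E'$, we have $\hat p(z_b)\lesssim E'/E$, so $\hat p(z_b)z'\lesssim\delta$. By (B), $|R-1|\,dS\lesssim\delta^{1/3}d\mu$.

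(3) In all other configurations $\Tord\,dS\lesssim\delta^2d\mu$. If the pair contains $2$, both denominators in \eqRef{eq:envelope} are of order $L^2$. If the pair is $(a,1)$ and $2$ is emitted between them, the further factor is of order $\delta^2$. If the pair is $(a,1)$ and $2$ comes from a splitting, ordering requires $\theta_{e2}\lesssim\theta_{a1}$, which gives $\theta_{2b}\lesssim\delta$. The term $W\,dS$ is small as well. Either the pair is not singular and $J_0=0$, or the second branching is a splitting and $\Tsec=1$ implies \eqRef{eq:softq}.

\emph{Small $\rho$.} We show that $I_{\rho\delta}\lesssim\rho/\delta^4$, and may assume $\rho\ll\delta^4$. Since $\theta_{2b}\gtrsim\delta$, estimate (C) applies with $\eta\lesssim\rho/\delta^2$. If the softest parton is a quark, then $R\,dS\lesssim\eta\,d\mu$, and one factor $\hat p$ in \eqRef{eq:envelope} gives $dS\lesssim\rho\,d\mu$.

If the softest parton is a gluon, it is not $a$, which retains at least $E/4$. By \eqRef{eq:triangle}, each relevant scale is the energy of a gluon or a quark pair times an angle between $\delta\theta_{a1}$ and $\theta_{a1}/\delta$, up to constants. The scale of the softest gluon is therefore the smallest. If this gluon is $1$, then $\Tsec=\Tord=0$. If it is $2$, then $\Tsec=\Tord=1$, and (C) gives $|R-1|\,dS\lesssim(\rho/\delta^4)\,d\mu$.

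The weighted geometric mean of the two estimates is
\begin{equation}
 I_{\rho\delta}\lesssim\big(\delta^{1/3}\big)^{15/16}\big(\rho/\delta^4\big)^{1/16}=(\rho\delta)^{1/16}\,.
 \label{eq:subcell}
\end{equation}
The sum over subcells is a convergent geometric series, which proves the first line of \eqRef{eq:bound}.

If the softer parton of the first branching is a quark, we also have $I_{\rho\delta}\lesssim\zeta/(\rho\delta^2)$. To see this, assume that the right-hand side is small. We have $dS\lesssim\zeta\,d\mu$, and the two smallest energies are $\lesssim\zeta E/\rho$. Estimate (D) bounds $R\,dS$ unless the energetic parton has the flavour of the parent. That happens only if it is a gluon emitted after $g\to q\bar q$. The soft quark pair then has a scale far below $Q_2$, and $\Tsec=0$. Combining this estimate and \eqRef{eq:subcell} with weights $1/64$ and $63/64$ leaves positive powers of $\rho$ and $\delta$. This completes the proof of \eqRef{eq:bound}.

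We finally test the finite terms in the limit in which the first gluon is soft and collinear. The total branching rate is $a_3[1+\ab(K+I)]$, with $\ab I=\int a_3'\,d\Phi'\,(\Wb-\Tord)$, and $K+I$ should be the two-loop cusp coefficient~\cite{CMW}. This coefficient was not used in the construction. Equation~(\ref{eq:Kfin}) gives
\begin{equation}
 K=\frac{\pi^2}{3}+f_g(1)+f_g(0)-\frac{23\nu}{18}=\frac{133}{24}-\frac{\pi^2}{6}-\frac{11}{6}\ln2-\frac{23\nu}{18}\,.
 \label{eq:Ksc}
\end{equation}

By \eqRef{eq:subcell}, the limit can be taken subcell by subcell, and only two soft partons between $a$ and $b$ contribute to $I$. Their density is invariant under rescalings of energies and of angles. All histories can therefore be written in the same relative variables, and the sector functions sum to one. For gluons take the colour order $(a,1,2,b)$. Set $x_a=0$ and $|x_1|=1$, let $z$ now be the energy fraction of $2$ in the pair, and define
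\begin{equation}
 t=|x_2|^2\,,\qquad w=|x_{12}|\,,\qquad D=\zb+zt\,.
\end{equation}
With respect to the measure $dz\,d^2x_2/(\pi z\zb w^2)$, the double-soft factors~\cite{CampbellGlover,CataniGrazzini} are
\begin{align}
 h_{gg}&=1+\frac{z\zb\,(w^2+1-t)}{2D}-\frac{2z\zb}{D}+\frac{z^2\zb^2(1-t)^2}{2w^2D^2}\,,\\
 h_{q\bar q}&=\frac{\nu z\zb}{2D}\Big[1-\frac{z\zb\,(1-t)^2}{w^2D}\Big]\,.
\end{align}
The ordered iterated density for quarks is $\hat p_s\,\Theta(w<1)$. For gluons, the last branching can be $1$ emitting $2$, $2$ emitting $1$, or $a$ emitting $1$. These three histories add up to
\begin{equation}
 H=\hat p_g\,\Theta(w<1)+\hat p_g\,\Theta(z<\tfrac12)\,\Theta(1<w<1/z)+\Theta\big(w>\max(1,\zb/z)\big)\,.
\end{equation}

With a cut $w>w_0\to0$, we need the integrals
\begin{equation}
 I_1=\int\frac{d^2x_2}{\pi w^2D}=-\ln(w_0^2z\zb)\,,\qquad
 I_2=\int\frac{d^2x_2\,(1-t)^2}{\pi w^4D^2}=2I_1+\frac{1}{z\zb}-6\,.
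\end{equation}
To obtain them, first use the cut $|1-t|>w_0$ and the angular averages $\langle w^{-2}\rangle=1/|1-t|$ and $\langle w^{-4}\rangle=(1+t)/|1-t|^3$. Near $w=0$ we have $|1-t|\simeq2w|\cos\phi|$. Changing to the cut on $w$ therefore adds $-\langle\ln(4\cos^2\phi)\rangle=0$ to $I_1$ and $-\langle4\cos^2\phi\,\ln(4\cos^2\phi)\rangle=-2$ to $I_2$. The quark contribution is then
\begin{equation}
 I_{q\bar q}=\frac\nu2\int_0^1dz\,\big[6z\zb-1-(1-2z\zb)\ln(z\zb)\big]=\frac{13\nu}{18}\,.
\end{equation}
For gluons we add and subtract $H_0=\hat p_g\,\Theta(w<1)+\Theta(w>1)$. The second term of $h_{gg}$, the rest of $h_{gg}-H_0$, and $H_0-H$ contribute, in that order,
\begin{align}
 \int_0^1dz\int_0^1\frac{dt}{D}&=\frac{\pi^2}{6}\,,\nonumber\\
 \int_0^1dz\,\Big[(2-z\zb)\ln(z\zb)+\frac12-3z\zb\Big]&=-\frac{67}{18}\,,\\
 2\int_0^{1/2}\frac{dz}{z\zb}\,\Big[\ln\frac{\zb}{z}+\hat p_g\ln z\Big]&=\frac{137}{72}-\frac{\pi^2}{6}+\frac{11}{6}\ln2\,.\nonumber
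\end{align}
Adding these to \eqRef{eq:Ksc} and $I_{q\bar q}$, the scheme-dependent terms cancel:
\begin{equation}
 K+I=\frac{67}{18}-\frac{\pi^2}{6}-\frac{5\nu}{9}\,.
\end{equation}
This is the two-loop cusp coefficient divided by $N_c$, as required.

\section{Conclusion and Outlook}
\label{sect:conclu}

We have completed the second-order shower programme of Li and Skands for massless final states at leading colour. The kernels in eqs.~(\ref{eq:P23})--(\ref{eq:m}) reproduce all soft and collinear limits through ${\cal O}(\alpha_s^2)$, for every flavour channel and any resolved, unpolarised starting state. They are non-negative and have explicit trial functions. The $2\to3$ correction is given by \eqRef{eq:Kfin} and a veto, and \eqRef{eq:bound} shows that the second-order terms remain corrections of relative order $\alpha_s$ as the evolution scale decreases.

Several questions remain open. The trial functions were chosen for simplicity, and their efficiency has not been studied. Spin correlations with the starting state, subleading colour, quark masses and initial-state radiation are not included. Finally, \eqRef{eq:m} correlates a branching only with its immediate predecessor. This suffices at second order, but NNLL accuracy would require the correlation to survive unrelated branchings in between. Because the recoil scheme leaves the directions of all existing partons fixed, it seems a suitable starting point for that extension.

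\end{document}
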